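# Mirror-plane selection rules and a dark nuclear-spin state in the conversion of H₂ in molecular crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Infrared measurements on H₂ in crystalline CO₂ have been interpreted through a rule that allows only the $m=0$ sublevel of *ortho*-H₂ to convert to *para*-H₂. We derive the selection rules for all nine rotation–spin states of the $j=1$ level, for every crystallographic site group, every tensor rank, and any strength of the static field. No site symmetry can impose the $m=0$ rule. Symmetry instead protects the state with zero nuclear-spin projection on the axis of its rotational orbital. At a site with $N$ mirror planes, no fluctuation of rank below $N$ converts this state. The rule survives fast rotational relaxation: two-sided kinetic bounds show that, at low temperature, conversion stalls with one third of the *ortho* molecules remaining and their spins aligned. We also bound the multiphonon leak to all orders in the rotor–phonon coupling, and show that a transverse field of a few millitesla removes the plateau.

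---

An environment controls a quantum system by deciding which of its states are connected. The spin isomers of H₂ are a strict test of such control. A Hamiltonian that does not act on the proton spins conserves their total spin, so no crystal potential converts *ortho*-H₂ by itself. Conversion needs a spin-dependent interaction [1], and the host must absorb about 118 cm⁻¹. In a non-magnetic host, electric and exchange perturbations can act through weak hyperfine and spin–orbit terms [2–4].

McLane, Duckett, and Dodson observed partial conversion of H₂ in crystalline CO₂ [5]. They proposed that a rank-0/2 crystal field opens only the $m=0$ channel and that rank-1 terms open $|m|=1$. McLane, Remsing, and Dodson subsequently used this rule to model concentration-dependent rates, which reach about $10^{-3}$ s⁻¹ [6]. Neither treatment resolves the three nuclear-spin states within a sublevel. Those states matter in other settings. In the free molecule, only the hyperfine level $F=1$ decays by electric-dipole emission [2]. In ordered solid *ortho*-H₂, Berlinsky and Hardy found that the conversion rate depends on the spin projection [7].

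In this work we obtain the complete correspondence between site symmetry, tensor rank, and conversion channels. It excludes a symmetry-imposed rule on $m$ and supplies an exact rule on the nuclear spin. We then establish when this rule survives rotational relaxation, hyperfine mixing, and multiphonon processes. The work is analytical, and the proofs are in the Methods.

## Results

Let $G\subset O(3)$ be the symmetry group of the static site. The three sublevels that descend from $j=1$ transform as a polar vector, $|x\rangle,|y\rangle,|z\rangle$. In a non-cubic site, take $z$ along an axis preserved by $G$. Then $|z\rangle$ has $m=0$, and $|x\rangle,|y\rangle$ span $|m|=1$.

The spin triplet is $|T_a\rangle=(\mathbf I_1-\mathbf I_2)_a|S\rangle$, where $|S\rangle$ is the singlet. It transforms as an axial vector, and $|T_a\rangle$ has zero spin projection on axis $a$. In $D_{\infty h}$ notation, the nine states $|b,T_a\rangle$ span

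$$
m=0:\ \Sigma_u^-+\Pi_u,\qquad |m|=1:\ \Sigma_u^-+\Sigma_u^++\Pi_u+\Delta_u . \tag{1}
$$

Restricted to $G$, these species label the exact eigenstates, including electronic, translational, and hyperfine mixing. The final state throughout is the totally symmetric *para* ground state.

A static field cannot absorb the released energy, so the relevant rank is that of the fluctuating field. A *fluctuation of rank $k$* is a perturbation whose components transform as the spherical harmonics $Y_{kq}$. Electric multipoles and all local scalar potentials decompose in this way. A channel is *allowed* if symmetry admits a nonzero amplitude.

**Theorem 1 (selection rules).** For a static field of any strength:

(a) A rank-$k$ fluctuation is allowed to convert a state if and only if the species of that state occurs in rank $k$. Table I gives the lowest such ranks. At a centrosymmetric site, no even rank converts any of the nine states.

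(b) Every host process that is allowed to convert an $m=0$ state is also allowed to convert an $|m|=1$ state. This includes magnetic and multiphonon processes.

(c) The *aligned state* $|z,T_z\rangle$ is a pseudoscalar. If the site has $N\ge1$ mirror planes, its lowest allowed rank is exactly $N$. Without mirrors, that rank is 0 for a chiral site and 1 otherwise. In $C_{\infty v}$ and $D_{\infty h}$, no rank converts it.

**Table I.** Lowest rank allowed to convert each species in Eq. (1). Comma-separated entries follow the order of the groups. A slash separates two components of a split species. For $C_s$, $z$ is normal to the mirror.

| Site group | $\Sigma_u^-$ | $\Sigma_u^+$ | $\Pi_u$ | $\Delta_u$ |
|---|---|---|---|---|
| $C_1$ | 0 | 0 | 0 | 0 |
| $C_2,C_3,C_4,C_6$ | 0 | 0 | 1 | 0, 1, 2, 2 |
| $D_2,D_3,D_4,D_6$ | 0 | 1 | 1 | 0/1, 1, 2, 2 |
| $C_s$ | 1 | 1 | 0 | 1 |
| $C_i,S_4,S_6$ | 1 | 1 | 1 | 1, 0, 1 |
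| $C_{2h},C_{3h},C_{4h},C_{6h}$ | 1 | 1 | 1 | 1, 2, 3, 3 |
| $C_{2v},C_{3v},C_{4v},C_{6v},C_{\infty v}$ | 2, 3, 4, 6, ∞ | 0 | 1 | 0/2, 1, 2, 2, 2 |
| $D_{2d},D_{3d}$ | 2, 3 | 1 | 1 | 0/3, 1 |
| $D_{2h},D_{3h},D_{4h},D_{6h},D_{\infty h}$ | 3, 4, 5, 7, ∞ | 1 | 1 | 1/3, 2, 3, 3, 3 |

| Cubic site group | $F=0$ | $F=1$ | $F=2$ triplet | $F=2$ doublet |
|---|---|---|---|---|
| $T,O,T_h,T_d,O_h$ | 0, 0, 3, 6, 9 | 1 | 1, 2, 1, 3, 3 | 2, 2, 5, 2, 5 |

The rank-0/2 field considered in Ref. [5] is specified by one symmetric tensor, so its symmetry contains $D_{2h}$. Fluctuations of ranks 0 and 2 therefore convert nothing. In a biaxial field, dipolar fluctuations are allowed to convert the six states $|b,T_a\rangle$ with $a\ne b$. The three states $|b,T_b\rangle$ remain dark. Thus every sublevel has two open channels and one closed channel.

This distinction controls the kinetics. Phonons change $m$ without needing a spin-dependent interaction, so they undo any filter acting on $m$. They change the spin state only through hyperfine mixing.

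We describe this competition by a nine-level weak-coupling master equation, specified in the Methods. Let $|z\rangle$ be the lowest sublevel and nondegenerate. Let $G$ be any non-cubic group in Table I with at least two mirrors, other than $C_{3v}$ and $D_{3d}$. Initially the sublevels have Boltzmann populations $p_b$ and the spins are unpolarized.

Write $f_\parallel$ for the fraction of the initial molecules in the three states with spin $T_z$, and $f_\perp$ for the fraction in the other six. The following parameters enter:

- $\Gamma_0$ is the conversion rate of the aligned state. It vanishes for single fluctuations of rank below $N$.
- $\Gamma$ is the smaller conversion rate of $|z,T_x\rangle$ and $|z,T_y\rangle$, and $\Gamma_{\max}$ is the largest of all nine rates.
- $\eta=\zeta/(\Delta E-\zeta)$, where $\zeta$ is half the hyperfine width and $\Delta E>2\zeta$ is the smallest nonzero sublevel spacing.
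- $\mathcal W(\omega)$ is the total phonon noise strength, expressed as a rate. Its maximum over the sublevel transition frequencies, including zero, is $\mathcal W_{\max}$.
- Among the six $\perp$ states, $W>0$ is the smallest total rate from an excited state into the lowest sublevel. $W'$ is the largest total rate from a lowest-sublevel state into the excited ones.

**Theorem 2 (plateau).** For all $t\ge0$,

$$
\tfrac13e^{-\kappa t}\le f_\parallel(t)\le\tfrac13,\qquad
f_\perp(t)\le\tfrac23(1+\delta)e^{-\lambda t}+\tfrac13wt, \tag{2}
$$

where

$$
\begin{aligned}
\kappa&=p_z\Gamma_0+(1-p_z)\Gamma_{\max}+w, &
w&=8\eta^2\left[\mathcal W(0)+4(1-p_z)\mathcal W_{\max}\right],\\
\lambda&=\frac{\Gamma W}{W+W'+\Gamma}, &
\delta&=\frac{\Gamma}{W+W'} .
\end{aligned} \tag{3}
$$

When $\delta\ll1$ and $1/\lambda\ll t\ll1/\kappa$, one third of the molecules therefore survives, almost entirely with spin $T_z$. Rotational relaxation may be many orders of magnitude faster than conversion, because it enters $\kappa$ only through a term proportional to $\eta^2$.

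As an illustration, take $\zeta/h=301$ kHz and an axial site with $\Delta E/hc=30$ cm⁻¹ at 4 K. Assume $\Gamma=\Gamma_{\max}=10^{-3}$ s⁻¹, $\Gamma_0=\mathcal W(0)=0$, $\mathcal W_{\max}=10^{11}$ s⁻¹, and $W\gg W',\Gamma$. Then $\eta^2=1.1\times10^{-13}$ and $\kappa=1.5\times10^{-5}$ s⁻¹. After one hour, between 31% and 37% of the molecules remain *ortho*, and at least 89% of these have spin $T_z$. Uniform decay at rate $\Gamma$ would leave 2.7%.

Two fluctuations acting together can reach the aligned state. For example, a quadrupolar phonon can tilt the orbital while a dipolar phonon converts it. Such processes can be bounded without expanding in the rotor–phonon coupling.

Let the three sublevels interact with arbitrary strength with one reservoir, which may be anharmonic. Let conversion be driven by operators $F_{ab}$ of a second, independent reservoir:

$$
V=\sum_{a,b}|\mathrm{para}\rangle\langle b,T_a|\,F_{ab}+\text{h.c.},\qquad F_{zz}=0 . \tag{4}
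$$

The even and odd modes of a harmonic centrosymmetric site provide such a pair of reservoirs. For dipolar fluctuations, $F_{zz}=0$ follows from Theorem 1 whenever $N\ge2$. It holds at any site for the free-molecule coupling $F_{ab}=\sum_c\epsilon_{abc}F_c$ [2].

**Theorem 3 (multiphonon bound).** Let $P_z$ be the exact stationary probability of orbital $z$, including zero-point mixing. Let $S_{\max}$ bound the spectral matrix of $(F_{zx},F_{zy})$, expressed as a rate, at all frequencies. The golden-rule conversion rate of spin $T_z$ obeys

$$
\kappa_z\le(1-P_z)\,S_{\max}. \tag{5}
$$

The bound is attained. For the free-molecule coupling with flat isotropic noise $S$, the three spin states convert at rates $\kappa_a=(1-P_a)S$.

The probability $P_z$ can be measured independently. At an axial site the zero-field NMR splitting is

$$
\nu_0=\tfrac12(3P_z-1)\times173\ \text{kHz}. \tag{6}
$$

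Finally, a weak magnetic field reopens the dark channel. Consider an axial site in the limit $P_z\to1$, with negligible leakage. A field perpendicular to $z$, with proton Larmor frequency $\nu$, gives the protected third the decay rate

$$
\kappa_B=\frac{\Gamma}{2}\left(1-\frac{\nu_0}{\sqrt{\nu_0^2+4\nu^2}}\right). \tag{7}
$$

This is $1.5\times10^{-4}\,\Gamma$ at 50 μT, $0.14\,\Gamma$ at 2 mT, and $0.40\,\Gamma$ at 10 mT. A field parallel to $z$ has no effect. In a powder with $\nu\gg\nu_0$, the plateau is replaced by a tail $1/(6\Gamma t)$.

## Discussion

Theorem 1 changes the role of host polarity proposed in Ref. [5]. A static polar field along the site axis lowers $D_{\infty h}$ to $C_{\infty v}$, and the aligned state stays dark at every rank. Protection depends on which mirrors the field removes.

Paramagnetic impurities behave differently, because magnetic field gradients have the opposite parity to electric fields of the same rank. For an isotropically fluctuating impurity spin in any position, the aligned $j=1$ state receives more than one quarter of the summed squared coupling of its sublevel. This is consistent with the nearly complete conversion observed on adding NO₂ [5]. Nonlocal exchange perturbations [4] can also have opposite parity. They obey Theorem 1(b), but any pseudoscalar component contributes to $\Gamma_0$.

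The ideal substitutional site of CO₂ has symmetry $S_6$ and no mirror, so its protection is approximate. Its rank-0/2 field is nevertheless axial. If $U$ is the remaining trigonal field, the dipolar conversion rate of the aligned state is only $O(U^4)$. Theorem 2 applies to the rank-0/2 approximation of this site.

These results do not give the absolute conversion rate, and they do not establish the origin of the plateau measured at 10 K. At that temperature the illustrative inputs above make Eq. (2) uninformative. Nor do they explain the two weak lines that remain constant for six hours [6]. With fast relaxation, all *ortho* lines of one site fall together, so those lines require either very slow relaxation or another assignment. Equation (7) provides a test: a plateau caused by spin alignment responds to millitesla fields, which leave the rotational sublevels essentially unchanged.

The closest earlier results are the free-molecule rule of Pachucki and Komasa [2] and the spin-dependent rates of Berlinsky and Hardy [7]. Theorem 1 extends the former to all sites and ranks, and identifies an exactly closed channel where the latter found unequal rates. Spin alignment by selective decay is familiar from molecular electronic triplets [8], and nuclear order generated by spin conversion is known from the Haupt effect [9]. Fedders analyzed the influence of crystal fields on H₂ spin relaxation [10]. To our knowledge, the mirror threshold, the exclusion of an $m$ rule, and the bounds (2) and (5) are new for H₂ conversion.

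## Conclusions

Site symmetry cannot restrict the conversion of *ortho*-H₂ to $m=0$. It does protect an aligned nuclear-spin state, up to a tensor rank set by the number of mirror planes. For dilute molecules under the conditions of Theorem 2, this protection survives fast rotational relaxation and leaves one third of the population aligned without an applied field. A field of a few millitesla switches the protection off.

## Appendix: Methods

### A. Proof of Theorem 1

Let $H_\phi$ be the perturbation due to a fluctuation $\phi$. Between exact eigenstates of the static problem, the amplitude $\langle\mathrm{para}|H_\phi|\psi\rangle$ is bilinear in $(\phi,\psi)$ and invariant under $G$. Rank $k$ is a real representation. By Schur's lemma, a nonzero invariant amplitude exists exactly when the species $\sigma$ of $\psi$ has nonzero multiplicity

$$
\frac1{|G|}\sum_{g\in G}\chi_\sigma(g)^*\,(\det g)^k\,
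\frac{\sin[(k+\frac12)\alpha_g]}{\sin(\alpha_g/2)} . \tag{A1}
$$

Here $\alpha_g$ is the angle of the proper rotation $(\det g)g$. All nine states are odd under inversion, which excludes even $k$ at centrosymmetric sites.

For (b), write $g=\mathrm{diag}(R,s)$ with $R\in O(2)$ and $s=\pm1$. Orbitals transform by $g$ and spins by $(\det g)g$. The isometry

$$
|z,T_x\rangle\mapsto|x,T_z\rangle,\quad
|z,T_y\rangle\mapsto|y,T_z\rangle,\quad
|z,T_z\rangle\mapsto\frac{|x,T_x\rangle+|y,T_y\rangle}{\sqrt2}
$$

commutes with $G$. Both members of the first two pairs transform by $s(\det g)R$, and both members of the last pair by $\det g$. The map therefore carries any invariant $m=0$ amplitude to an invariant $|m|=1$ amplitude, whatever representation the host process spans.

For (c), identify rank $k$ with the harmonic polynomials of degree $k$. A polynomial transforming as $\det g$ changes sign under each mirror and so vanishes on each mirror plane. It is divisible by $N$ distinct linear forms, and its degree is at least $N$. With infinitely many mirrors it is zero.

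Conversely, the following polynomials of degree $N$ transform as $\det g$:

- $z$ for $C_s$ and $C_{nh}$;
- $\mathrm{Im}(x+iy)^n$ for $C_{nv}$ and $D_{nd}$;
- $z\,\mathrm{Im}(x+iy)^n$ for $D_{nh}$;
- $xyz$ for $T_h$;
- the product of the mirror forms for the reflection groups $T_d$, $O_h$, and $I_h$.

This is the classical argument for alternating polynomials [11]. Each polynomial is harmonic, since its Laplacian would otherwise be a pseudoscalar of lower degree. The groups without mirrors are the chiral groups, for which a constant is a pseudoscalar, and the groups $S_{2n}$ (including $C_i$), for which $z$ is one but a constant is not.

The other entries of Table I follow from Eq. (A1). The species $\Sigma_u^+$ and $\Pi_u$ are spanned by $z$ and $(x,y)$, so their threshold is 1 unless they are invariant. The species $\Delta_u$ is spanned by $z(x^2-y^2)$ and $xyz$, so only ranks up to 3 need checking. In $O_h$ the nine states span $A_{1u}+T_{1u}+T_{2u}+E_u$. Ranks 0 to 5 span, respectively,

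$$
A_{1g};\quad T_{1u};\quad E_g+T_{2g};\quad A_{2u}+T_{1u}+T_{2u};\quad
A_{1g}+E_g+T_{1g}+T_{2g};\quad E_u+2T_{1u}+T_{2u}.
$$

Restriction to the cubic subgroups completes the table. ∎

For the $S_6$ site, expand about the axial part of the static field. The remainder $U$ has azimuthal orders $\pm3,\pm6,\ldots$. The aligned amplitude vanishes at zeroth order by (c). At first order, invariance under rotations about $z$ requires the azimuthal orders of $U$ and $\phi$ to cancel, which is impossible for a dipole. The amplitude is thus $O(U^2)$ and the rate $O(U^4)$.

### B. Proof of Theorem 2

*Model.* The Hamiltonian is $H=\sum_bE_b|b\rangle\langle b|+H_{\rm hf}$, where $H_{\rm hf}$ is $G$-invariant and, after a constant shift, has norm $\zeta$. Its spectrum consists of separated hyperfine clusters, with projectors $\tilde\Pi_E$, around the distinct sublevel energies $E$.

The phonon noise is thermal, $G$-invariant, spin-independent, and flat across a hyperfine cluster. Diagonalizing its spectral matrix gives orbital operators $X_\alpha(\omega)$ with

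$$
X_\alpha(-\omega)=e^{-\hbar\omega/2k_BT}X_\alpha(\omega)^\dagger,\qquad
\mathcal W(\omega)=\sum_\alpha\|X_\alpha(\omega)\|^2 .
$$

We use the Lindblad equation with clustered frequencies [12]. Its jump operators are $\sum_{E-E'=\hbar\omega}\tilde\Pi_{E'}X_\alpha(\omega)\tilde\Pi_E$. Rates must be small compared with $\Delta E/\hbar$ but may exceed the hyperfine frequencies. Conversion is a $G$-invariant loss within each cluster. Back-conversion and H₂–H₂ interactions are neglected.

*Reduction to populations.* For the stated groups, no species occurs twice within a cluster. In $C_{2v}$ and $D_{2h}$ the three spin states have distinct species. In the other groups, the species in each part of Eq. (1) remain distinct on restriction.

The density matrix stays $G$-invariant and block diagonal, so by Schur's lemma it stays diagonal in a symmetry-adapted eigenbasis $\psi_i$. The populations obey

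$$
\dot n_i=\sum_{j\ne i}(W_{j\to i}n_j-W_{i\to j}n_i)-\Gamma_in_i\equiv-(Mn)_i , \tag{A2}
$$

with $W_{i\to j}=\sum_\alpha|\langle\psi_j|X_\alpha(\omega_{ij})|\psi_i\rangle|^2$. The initial populations $\pi_i=p_b/3$ satisfy detailed balance, $\pi_iW_{i\to j}=\pi_jW_{j\to i}$.

*Spin flips.* Let $\Pi_E$ be an unperturbed sublevel projector and $Q=|T_z\rangle\langle T_z|$. An eigenvalue in cluster $E$ lies within $\zeta$ of $E$. Applying $1-\Pi_E$ to the eigenvalue equation gives $\|(1-\Pi_E)\psi_i\|\le\eta$.

The vector $\Pi_E\psi_i$ lies in a single irreducible subspace, on which the invariant projector $Q$ equals 1 or 0. This defines the sets $\parallel$ and $\perp$. Hence $\|(1-Q)\psi_i\|\le\eta$ for $i\in\parallel$, and $\|Q\psi_j\|\le\eta$ for $j\in\perp$. Every spin-independent $X$ commutes with $Q$, so

$$
|\langle\psi_j|X|\psi_i\rangle|
\le|\langle Q\psi_j|X|Q\psi_i\rangle|+|\langle(1-Q)\psi_j|X|(1-Q)\psi_i\rangle|
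\le2\eta\|X\| .
$$

There are two $\perp$ states per orbital. Therefore

$$
3\sum_{i\in\parallel,\,j\in\perp}\pi_iW_{i\to j}
\le8\eta^2\sum_{b,b'}p_b\,\mathcal W\!\left(\frac{E_b-E_{b'}}{\hbar}\right)\le w . \tag{A3}
$$

In the double sum, $b=b'=z$ contributes at most $\mathcal W(0)$. The terms with $b\ne z$ contribute at most $3(1-p_z)\mathcal W_{\max}$. By detailed balance, the remaining terms contribute at most $(1-p_z)\mathcal W_{\max}$.

*Bounds on $f_\parallel$.* The matrix $e^{-Mt}$ has nonnegative entries, and $(M\pi)_i=\Gamma_i\pi_i\ge0$. It follows that $n_i(t)\le\pi_i$, which gives the upper bound.

Discarding inflow from $\perp$ can only reduce $f_\parallel$. On the set $\parallel$, the matrix $L_{ij}=\pi_i^{-1/2}M_{ij}\pi_j^{1/2}$ is symmetric. With the unit vector $s_i=\sqrt{3\pi_i}$, Jensen's inequality gives

$$
3f_\parallel\ge\langle s|e^{-Lt}|s\rangle\ge e^{-t\langle s|L|s\rangle}.
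$$

The exponent is bounded using Eq. (A3):

$$
\langle s|L|s\rangle=3\sum_{i\in\parallel}\pi_i\Big(\Gamma_i+\sum_{j\in\perp}W_{i\to j}\Big)\le\kappa .
$$

*Bound on $f_\perp$.* Since $n_i\le\pi_i$, the inflow from $\parallel$ is at most $w/3$ per unit time. It contributes at most $wt/3$.

For the evolution without inflow, set $y_i=1$ on the two lowest $\perp$ states and $y_i=1+\delta$ on the four excited ones. With sums over $\perp$,

$$
\sum_iy_iM_{ij}\ge
\begin{cases}
\Gamma-\delta W'=\lambda(1+\delta), & j\text{ in the lowest sublevel},\\
\delta W=\lambda(1+\delta), & j\text{ excited}.
\end{cases}
$$

Both values are at least $\lambda y_j$. Thus $\sum_iy_in_i$ decays at a rate of at least $\lambda$, from an initial value of at most $\frac23(1+\delta)$. Since $y_i\ge1$, this proves Eq. (2). ∎

### C. Proof of Theorem 3

Let $|i\rangle$, with stationary weights $\rho_i$, be the exact eigenstates of the *ortho* orbitals coupled to the first reservoir. Let $|f\rangle$ be the eigenstates of that reservoir when the molecule is *para*. Define $v_b^{if}=\langle b,f|i\rangle$.

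For the second reservoir, with eigenstates $|r\rangle$ and weights $\rho_r$, define the positive semidefinite matrix

$$
S^{(a)}_{bb'}(\omega)=\frac{2\pi}{\hbar}\sum_{r,r'}\rho_r
\langle r|F_{ab}^\dagger|r'\rangle\langle r'|F_{ab'}|r\rangle\,
\delta(E_{r'}-E_r-\hbar\omega).
$$

By independence of the reservoirs, the golden rule for Eq. (4) reads

$$
\kappa_a=\sum_{i,f}\rho_i\,(v^{if})^\dagger\,
S^{(a)}\!\left(\frac{E_i-E_f}{\hbar}\right)v^{if}.
$$

Because $F_{zz}=0$, we have $S^{(z)}\le S_{\max}(1-|z\rangle\langle z|)$. Completeness of the states $|f\rangle$ gives $\sum_{i,f}\rho_i|v_b^{if}|^2=P_b$, which proves Eq. (5). For the free-molecule coupling with flat isotropic noise, $S^{(a)}=S(1-|a\rangle\langle a|)$, and the same sum gives $\kappa_a=(1-P_a)S$. ∎

### D. Hyperfine structure and magnetic perturbations

For $j=1$,

$$
H_{\rm hf}/h=-c\,\mathbf I\cdot\mathbf j+d\left[3(\mathbf I\cdot\mathbf j)^2+\tfrac32\mathbf I\cdot\mathbf j-4\right],
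$$

with $c=113.9$ kHz and $d=57.67$ kHz [13]. The levels $F=0,1,2$ lie at $2c+5d$, $c-5d/2$, and $-c+d/2$. Half their range is 301 kHz.

The $F=1$ states are antisymmetric in $(b,a)$, and the $F=0$ state is $\sum_b|b,T_b\rangle/\sqrt3$. Projecting onto orbital $b$ therefore gives $3d\,|T_b\rangle\langle T_b|$ plus a constant. Averaging with $P_x=P_y=(1-P_z)/2$ yields Eq. (6).

In an applied field with Larmor frequencies far below $\Delta E/h$, the lowest sublevel has $H/h=\nu_0Q-\nu_zI_z-\nu_\perp I_x$ and loss operator $\Gamma(1-Q)$. Its eigenfrequencies $u$ satisfy

$$
(u-\nu_0)(u^2-\nu_z^2)=\nu_\perp^2u .
$$

When their spacings greatly exceed $\Gamma$, each eigenstate decays at the rate $\Gamma(1-\langle Q\rangle)$. By the Hellmann–Feynman theorem this equals $\Gamma(1-\partial u/\partial\nu_0)$. For $\nu_z=0$, the upper root $u=\frac12\big(\nu_0+\sqrt{\nu_0^2+4\nu^2}\big)$ gives Eq. (7).

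For $\nu\gg\nu_0$ at angle $\vartheta$ to the axis, the rates are $\Gamma\sin^2\vartheta$ and, twice, $\Gamma(1-\frac12\sin^2\vartheta)$. The first dominates the powder average at long times:

$$
\tfrac13\int_0^1e^{-\Gamma t(1-\mu^2)}\,d\mu\sim\frac1{6\Gamma t}.
$$

Finally, a field gradient couples to $|b,T_a\rangle$ through $\partial_bB_a$ [1]. For an impurity spin $\mathbf S$ in the unit direction $\mathbf e$, this is proportional to $\sum_ct_{abc}S_c$, where

$$
t_{abc}=5e_ae_be_c-\delta_{ab}e_c-\delta_{bc}e_a-\delta_{ca}e_b .
$$

With $\xi=e_z^2$, one finds $\sum_ct_{zzc}^2=5\xi^2-2\xi+1$ and $\sum_{a,c}t_{azc}^2=2+4\xi$. Their ratio exceeds $1/4$ because $20\xi^2-12\xi+2>0$ for all real $\xi$.
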